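# A travelling-Gaussian proof of the spreading theorem for the road–field model with nonlocal exchanges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pauthier proved that the Fisher–KPP road–field system with nonlocal exchanges has a spreading speed $c^*$, and that $c^*$ exceeds the KPP speed exactly when $D>2d$. We give a short proof, under weaker assumptions on the exchange terms. The main observation is that a wide Gaussian travelling along the road at any speed below $c^*$, together with the population it sheds into the field, is a subsolution. Beyond calculus, the proof uses only basic facts about the linear heat equation.

## 1. The theorem and its history

Let $d,D>0$ and consider

$$
\begin{cases}
u_t-Du_{xx}=-\bar\mu u+\displaystyle\int_{\mathbb R}\nu(y)v(t,x,y)\,dy, & x\in\mathbb R,\\[4pt]
v_t-d\Delta v=f(v)+\mu(y)u-\nu(y)v, & (x,y)\in\mathbb R^2,
\end{cases}\tag{1}
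$$

where $\bar\mu=\int\mu$ and $\bar\nu=\int\nu$. Initial data $(u_0,v_0)\not\equiv(0,0)$ are nonnegative, bounded and uniformly continuous. We use three hypotheses.

* **(H1)** $\mu,\nu\ge0$ are continuous, integrable, not identically zero, and tend to $0$ at $\pm\infty$.
* **(H2)** $f$ is locally Lipschitz on $[0,\infty)$, $f(0)=0$, $r:=f'(0)>0$, $f(s)\le rs$, and $f(s)/s\to-\infty$ as $s\to\infty$.
* **(H3)** $f(s)/s$ is strictly decreasing on $(0,\infty)$.

Let $S_s$ be the semigroup generated by $d\partial_{yy}-\nu$ on $\mathbb R$, and put

$$
m_s=S_s\mu,\qquad q(s)=\int\nu\, m_s\,dy,\qquad Q(p)=\int_0^\infty e^{-ps}q(s)\,ds\in(0,\infty].
$$

Thus $q(s)$ is the rate at which individuals return to the road after a time $s$ in the field. Define

$$
p(c,\lambda)=c\lambda-d\lambda^2-r,\qquad F(c,\lambda)=D\lambda^2-c\lambda-\bar\mu+Q\big(p(c,\lambda)\big),
$$

$$
c^*=\inf\{c\ge0:\ F(c,\lambda)\le0\text{ for some }\lambda\in\mathbb R\},\qquad c_K=2\sqrt{dr}.
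$$

**Theorem.** *Assume (H1) and (H2), and let $(u,v)$ solve (1).*

**(a)** *We have $c_K\le c^*<\infty$, and $c^*=c_K$ if and only if $D\le 2d$.*

**(b)** *If the initial data have compact support and $c>c^*$, then*
$$\lim_{t\to\infty}\ \sup_{|x|\ge ct,\ y\in\mathbb R}(u+v)=0.$$

**(c)** *If $0\le c<c^*$ and $R>0$, then*
$$\liminf_{t\to\infty}\ \inf_{|x|\le ct,\ |y|\le R}\min(u,v)>0.$$

**(d)** *Assume also (H3). Then (1) has a unique positive bounded stationary solution $(U,V)$, and it does not depend on $x$. If $0\le c<c^*$ and $R>0$, then*
$$\lim_{t\to\infty}\ \sup_{|x|\le ct,\ |y|\le R}\big(|u-U|+|v-V(y)|\big)=0.$$

### Previous work

Berestycki, Roquejoffre and Rossi [3] introduced the model with exchanges localised on the road. They proved spreading and found the threshold $D=2d$.

For system (1), the result is due to Pauthier [9, Theorem 1.1, Propositions 1.1 and 1.2]. In addition to (H1), he assumes that $\mu$ decays exponentially, that $\int|y|\nu<\infty$, and that $\nu(0)>0$. His $f$ is a strictly concave KPP nonlinearity on $[0,1]$, continued by a negative quadratic, so it satisfies (H2) and (H3). Section 6 checks that our $c^*$ is his speed, and that (H3) cannot be dropped from (d).

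His proof, whose subsolutions are reused in [10], is the only one I know for (1). Three other approaches have been developed for models with local exchanges:

* generalised principal eigenvalues, obtained as limits over strips, by Giletti, Monsaingeon and Zhou [6];
* dynamical-systems methods in strips, followed by a passage to the limit, by Zhang [12];
* a Hamilton–Jacobi limit with a junction condition, by Henderson and Lam [7].

### What is new

The contribution is the proof. It uses no truncated domain, principal eigenvalue theory, complex analysis, viscosity solutions or general spreading theorem. The three main steps of [9] are replaced as follows.

| Step | In [9] | Here |
|---|---|---|
| The speed | ODE asymptotics and Harnack's inequality give the shape of the dispersion curve | $Q(0)=\bar\mu$, and $Q=\infty$ on $(-\infty,0)$ |
| Lower bound | Truncation to strips, implicit functions, Rouché's theorem and nodal domains, with a separate argument for $D\le2d$ | One explicit subsolution, for all $D$ and all speeds below $c^*$ |
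| Limit state | Monotone constructions and a five-case contact argument | One scaling argument with no contact points |

As a by-product, the three extra assumptions on $\mu$ and $\nu$ are removed.

Several ingredients are classical. Describing a speed by the Laplace transform of a renewal kernel, and truncating that kernel, is standard for integral equations; see Diekmann [4] and Thieme and Zhao [11]. Lemma 1 is the bump of Aronson and Weinberger [1]. The scaling in Lemma 4 follows Berestycki, Hamel and Roques [2]. For other equations, Finkelshtein and Tkachov [5] used Gaussian subsolutions of growing variance to prove the hair-trigger effect, and Nadin and Rossi [8] used subsolutions with a slowly varying exponential rate. I have not seen the construction of Section 4 elsewhere.

## 2. Standard tools

Solutions, subsolutions and supersolutions are continuous and satisfy their equations or inequalities in the sense of distributions. On bounded time intervals they are bounded, except that for linear equations we allow growth like $e^{C|x|}$. The *linearised system* is (1) with $f(v)$ replaced by $rv$. We write $L$ for a Lipschitz constant of $f$ on an interval $[0,A]$ containing all the values in question, and $K=L+\|\nu\|_\infty$.

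**Duhamel's formula.** Let $G_s(\xi)=(4\pi ds)^{-1/2}e^{-\xi^2/(4ds)}$. The kernel of $S_s$ is symmetric and lies between $e^{-s\|\nu\|_\infty}G_s(y-y')$ and $G_s(y-y')$. In particular $0<m_s\le\|\mu\|_\infty$ for $s>0$.

For $g(t,x)\ge0$, $a\in\mathbb R$ and $T>0$, put

$$
W_{a,T}[g](t,x,y)=\int_0^T\!\!\int_{\mathbb R}e^{as}\,m_s(y)\,G_s(\xi)\,g(t-s,x-\xi)\,d\xi\,ds .
$$

Write $\mathcal L_a=\partial_t-d\Delta+\nu-a$. The function $e^{at}G_t(x)m_t(y)$ solves $\mathcal L_aw=0$ with initial value $\delta_0(x)\mu(y)$. Therefore

$$
\mathcal L_aW_{a,T}[g]=\mu g-e^{aT}m_T\,\big(G_T*g(t-T,\cdot)\big)\le\mu g. \tag{2}
$$

Duhamel's formula and the scalar maximum principle also give

$$
w\ge0\ \text{ and }\ \mathcal L_aw\ge\mu g\ \text{ on }[t-T,t]\quad\Longrightarrow\quad w(t)\ge W_{a,T}[g](t). \tag{3}
$$

**Comparison.** A bounded subsolution that starts below a nonnegative supersolution stays below it, both for (1) and for the linearised system. Indeed, let $(\alpha,\beta)$ be the subsolution minus the supersolution, and let $N(t)=\max(\sup\alpha^+(t),\sup\beta^+(t))$. Then

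$$
\alpha_t-D\alpha_{xx}+\bar\mu\alpha\le\bar\nu N,\qquad \beta_t-d\Delta\beta+K\beta\le(2K+\|\mu\|_\infty)N.
$$

Hence $N(t)\le C\int_0^tN$, and $N\equiv0$.

**Existence and compactness.** Local solutions exist by the contraction principle. The pair $(0,0)$ is a solution, and $A(\bar\nu/\bar\mu,1)$ is a supersolution for all large $A$. So solutions are global, nonnegative and bounded.

Both components then solve heat equations with bounded right-hand sides, so they are uniformly Hölder continuous for $t\ge1$. Consequently, if $t_n\to\infty$ and $x_n\in\mathbb R$, a subsequence of the translates by $(t_n,x_n)$ converges locally uniformly to a solution defined for all $t\in\mathbb R$. The integral term passes to the limit because $\nu\in L^1$.

## 3. The speed and the upper bound

**Lemma 1.** *For each $a>0$ there are $\gamma>0$ and a continuous, compactly supported $h:\mathbb R\to[0,1]$, $h\not\equiv0$, such that the functions $B_\pm(t,y)=h(\pm y-\gamma t)$ satisfy $\mathcal L_aB_\pm\le0$ for $t>0$.*

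*Proof.* Let $\omega=\sqrt{a/(3d)}$ and $\gamma=2d\omega$. Choose $y_1>0$ with $\nu\le a/3$ for $|y|\ge y_1$. Put $h(y_1+z)=e^{-\omega z}\sin\omega z$ for $0\le z\le\pi/\omega$, and $h=0$ elsewhere.

Then $h''+2\omega h'+2\omega^2h\ge0$, since equality holds away from the two corners and $h'$ jumps upwards at both. Thus $(\partial_t-d\partial_{yy})B_\pm\le\frac{2a}3B_\pm$. Finally, $\nu\le a/3$ on the support of $B_\pm$. ∎

**Lemma 2.** *$Q(0)=\bar\mu$, and $Q(p)=\infty$ for $p<0$.*

*Proof.* Let $M(s)=\int m_s\,dy$. Integrating the equation for $m$, and using the symmetry of $S_s$, we get

$$
\bar\mu-\int_0^sq=M(s)=\int\mu\,S_s1\,dy .
$$

Since $S_s1\le1$, the semigroup property shows that $S_s1$ decreases to a limit $\ell\ge0$ as $s\to\infty$. This limit is stationary, so $d\ell''=\nu\ell\ge0$. A bounded convex function on $\mathbb R$ is constant, and then $\nu\not\equiv0$ forces $\ell=0$. Hence $M(s)\to0$, which gives $Q(0)=\bar\mu$ and $M(s)=\int_s^\infty q$.

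Now let $p<0$, and apply Lemma 1 with $a=|p|/2$. Choose $\delta>0$ with $m_1\ge\delta h$. The maximum principle gives $m_{1+s}\ge\delta e^{-as}B_+(s,\cdot)$. Therefore

$$
Q(p)\ge e^{|p|s}M(1+s)\ge\delta e^{as}\int h\ \longrightarrow\ \infty\qquad(s\to\infty). \qquad∎
$$

In particular, $Q$ is finite, continuous and decreasing on $[0,\infty)$.

**Proof of (a).** Let $\mathcal A=\{(c,\lambda):c\ge0,\ F(c,\lambda)\le0\}$. By Lemma 2, this set is closed, it contains $(D+d+r,1)$, and $p(c,\lambda)\ge0$ on it. The last inequality gives

$$0<\lambda<c/d,\qquad c\ge d\lambda+r/\lambda\ge c_K .$$

So $c_K\le c^*<\infty$, and the infimum defining $c^*$ is attained at some $(c^*,\lambda^*)\in\mathcal A$.

When $c=c_K$, the only $\lambda$ with $p\ge0$ is $\lambda=c_K/(2d)$. There $p=0$ and $F=(D-2d)\lambda^2$. Thus $c^*=c_K$ exactly when $D\le2d$. ∎

**Proof of (b).** Fix $c'\in(c^*,c)$. Then $p:=p(c',\lambda^*)>0$ and $F(c',\lambda^*)<0$. The function

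$$
\phi_p=\int_0^\infty e^{-ps}m_s\,ds \tag{4}
$$

is positive, bounded and continuous. It satisfies $-d\phi_p''+(p+\nu)\phi_p=\mu$ and $\int\nu\phi_p=Q(p)$. Hence

$$Ae^{-\lambda^*(x-c't)}\big(1,\phi_p(y)\big)$$

is a supersolution of the linearised system. For large $A$ it lies above the initial data. Since $f(v)\le rv$, the pair $(u,v)$ is a subsolution of that system. Comparison, and the same argument with $-x$ in place of $x$, give $u+v\le Ce^{-\lambda^*(|x|-c't)}$. ∎

## 4. The lower bound

Below the speed $c^*$ we have $F(c,\lambda)>0$ for every real decay rate $\lambda$. A wide Gaussian looks like an exponential near each of its points, which suggests that it is a subsolution everywhere. Identity (6) below makes this exact.

**Proposition 3.** *Let $0<c_0<c^*$. There are $t_0,\eta>0$ and a positive continuous function $b$ such that*

$$
u(t_0+t,x)\ge\eta,\qquad v(t_0+t,x,y)\ge b(y)\qquad\text{for }t\ge0,\ |x|\le c_0t,\ y\in\mathbb R.
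$$

Part (c) follows by taking $c_0\in(c,c^*)$.

*Proof.* **Step 1: choosing the width.** For $0<\varepsilon\le1$ define

$$
F_\varepsilon(c,\lambda)=D\lambda^2-c\lambda-\bar\mu-2D\varepsilon+\int_0^{1/\varepsilon}\!\!\int_{\mathbb R}e^{(r-\varepsilon)s}q(s)\,G_s(\xi)\,e^{\lambda(\xi-cs)-\varepsilon(\xi-cs)^2}\,d\xi\,ds .
$$

Each $F_\varepsilon$ is continuous. Since $\int G_s(\xi)e^{\lambda\xi}d\xi=e^{d\lambda^2s}$, monotone convergence gives $F_\varepsilon\uparrow F$ as $\varepsilon\downarrow0$.

Let $|c|\le c_0$. By the definition of $c^*$ and the symmetry $F(-c,-\lambda)=F(c,\lambda)$, we have $F(c,\lambda)>0$ for all $\lambda$. Moreover

$$F_\varepsilon(c,\lambda)\ge D\lambda^2-c_0|\lambda|-\bar\mu-2D,$$

which is positive for $|\lambda|\ge\Lambda$, with $\Lambda$ independent of $\varepsilon$. The open sets $\{F_\varepsilon>0\}$ increase as $\varepsilon\downarrow0$ and cover the compact rectangle $[-c_0,c_0]\times[-\Lambda,\Lambda]$. So we can fix $\varepsilon$ such that

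$$
F_\varepsilon(c,\lambda)>0\qquad\text{for all }|c|\le c_0,\ \lambda\in\mathbb R. \tag{5}
$$

**Step 2: the subsolution.** Put $T=1/\varepsilon$. For $|c|\le c_0$ set

$$
g_c(t,x)=e^{-\varepsilon(x-ct)^2},\qquad w_c=W_{r-\varepsilon,\,T}[g_c].
$$

At a given point $(t,x)$, write $\lambda=2\varepsilon(x-ct)$. Then

$$
\partial_tg_c=c\lambda\, g_c,\qquad \partial_{xx}g_c=(\lambda^2-2\varepsilon)\,g_c,
$$

$$
g_c(t-s,x-\xi)=g_c(t,x)\,e^{\lambda(\xi-cs)-\varepsilon(\xi-cs)^2}.
$$

These three formulas give the identity

$$
\partial_tg_c-D\partial_{xx}g_c+\bar\mu g_c-\int\nu\, w_c\,dy=-F_\varepsilon\big(c,\,2\varepsilon(x-ct)\big)\,g_c . \tag{6}
$$

The right-hand side is negative by (5). In the field, (2) gives

$$
\partial_tw_c-d\Delta w_c\le(r-\varepsilon)w_c+\mu g_c-\nu w_c .
$$

We have $0<w_c\le Te^{rT}\|\mu\|_\infty$, and $f(s)\ge(r-\varepsilon)s$ for small $s\ge0$. Hence $\eta(g_c,w_c)$ is a subsolution of (1) for all small $\eta>0$, uniformly in $|c|\le c_0$.

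**Step 3: placing it below the solution.** If $u_0\equiv0$ then $v_0\not\equiv0$, so $v>0$ for $t>0$, and hence $u>0$ for $t>0$. After a shift in time we may therefore assume $u_0\not\equiv0$.

We have $u_t-Du_{xx}+\bar\mu u\ge0$. The heat kernel formula and the inequality $(x-\xi)^2\le2x^2+2\xi^2$ then give

$$
u(t,x)\ge k(t)\,e^{-x^2/(2Dt)},
$$

with $k$ positive and continuous on $(0,\infty)$. Let $t_0=T+1/(D\varepsilon)$. For $0\le s\le T$ and $|c|\le c_0$,

$$
u(t_0-s,x)\ge k(t_0-s)\,e^{-\varepsilon x^2/2},\qquad g_c(-s,x)\le e^{\varepsilon c_0^2T^2}e^{-\varepsilon x^2/2}.
$$

So $u(t_0-s,\cdot)\ge\kappa\, g_c(-s,\cdot)$, with $\kappa>0$ independent of $s$ and $c$. Since $\mathcal L_{-L}v\ge\mu u$, (3) gives

$$
v(t_0)\ge W_{-L,T}[u](t_0)\ge\kappa\, e^{-(L+r)T}\,w_c(0).
$$

Thus, for a single small $\eta>0$, comparison yields

$$
(u,v)(t_0+t)\ge\eta\,(g_c,w_c)(t)\qquad\text{for all }t\ge0,\ |c|\le c_0 .
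$$

Evaluate this at $x=ct$, where $g_c=1$ and $w_c=w_c(0,0,y)$. The proposition follows with $b(y)=\eta\min_{|c|\le c_0}w_c(0,0,y)$. ∎

## 5. Convergence behind the front

Assume (H3). Call a solution of (1) *persistent* if it is defined for all $t\in\mathbb R$, is nonnegative and bounded, and satisfies $\inf u>0$.

**Lemma 4.** *There is at most one persistent solution.*

*Proof.* We first show that a persistent solution has $\inf v>0$. By (3),

$$
v(t,x,y)\ge(\inf u)\int_0^1e^{-Ls}m_s(y)\,ds,
$$

so $v$ has a positive lower bound on every strip $|y|\le R$, uniformly in $t$ and $x$.

Apply Lemma 1 with $a=r/2$. For small $\delta>0$, the pairs $(0,\delta B_\pm)$ are subsolutions of (1), and $v(t,x,y)\ge\delta h(\pm y)$ everywhere. Comparison from time $t-s$ gives

$$v(t,x,y)\ge\delta h(\pm y-\gamma s)\qquad\text{for every }s\ge0.$$

Choose $y_0$ with $h(y_0)>0$. Then $v\ge\delta h(y_0)$ for $|y|\ge y_0$. Hence $\inf v>0$.

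Now let $(u_1,v_1)$ and $(u_2,v_2)$ be persistent. By what we just proved, there is a largest $\theta>0$ such that

$$(\alpha,\beta):=(u_1,v_1)-\theta(u_2,v_2)\ge0 .$$

Suppose $\theta<1$. The values of $v_2$ lie in a compact subset of $(0,\infty)$, so (H3) gives $f(\theta v_2)-\theta f(v_2)\ge\sigma$ for some constant $\sigma>0$. Therefore

$$
\beta_t-d\Delta\beta=f(v_1)-\theta f(v_2)+\mu\alpha-\nu\beta\ge\sigma-K\beta .
$$

The scalar maximum principle on $[t-1,t]$ gives $\beta\ge\sigma e^{-K}$ everywhere. Then $\alpha_t-D\alpha_{xx}+\bar\mu\alpha\ge\bar\nu\sigma e^{-K}$, and in the same way $\alpha\ge\bar\nu\sigma e^{-K-\bar\mu}$.

Since $(u_2,v_2)$ is bounded, $\theta$ can be increased, a contradiction. So $\theta\ge1$ and $(u_1,v_1)\ge(u_2,v_2)$. Exchanging the two solutions gives equality. ∎

**Proof of (d).** Let $c<c_0<c^*$, and take any sequences $t_n\to\infty$ and $|x_n|\le ct_n$. A subsequence of the translates of $(u,v)$ by $(t_n,x_n)$ converges locally uniformly to a solution defined for all $t\in\mathbb R$. For fixed $(t,x)$ and large $n$,

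$$|x_n+x|\le c_0(t_n+t-t_0).$$

By Proposition 3, the limit is persistent.

So a persistent solution $(U,V)$ exists, and by Lemma 4 it is unique. Its translates in $t$ and $x$ are also persistent, so it depends on neither variable. It is positive by the proof of Lemma 4.

Every sequence $(t_n,x_n)$ as above has a subsequence along which the translates converge locally uniformly to this same limit. This is the convergence asserted in (d).

Finally, take any positive bounded stationary solution as initial datum. The convergence just proved shows that it equals $(U,V)$. ∎

The proof of the Theorem is complete.

## 6. Comparison with the original statement

Nothing in this section is used above.

### The speed is Pauthier's

In the notation of [9], $F=\Psi_2-\Psi_1$. The speed there is the threshold for the existence of exponentials

$$
e^{-\lambda(x-ct)}\big(1,\phi(y)\big),\qquad\lambda>0,\quad 0<\phi\in H^1(\mathbb R). \tag{7}
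$$

**Proposition 5.** *If $c>c^*$, the linearised system has a supersolution of the form (7), which can be taken to be a solution when $D\ge2d$. If $0\le c<c^*$, it has no supersolution of this form.*

*Proof.* For $p>0$, the function $\phi_p$ in (4) lies in $L^1\cap L^\infty$. By its equation so does $\phi_p''$, and hence $\phi_p\in H^1$. The proof of (b) therefore provides the supersolution.

Suppose $D\ge2d$, and let $\lambda_+$ be the larger root of $p(c,\cdot)$. Then $\lambda_+>c/(2d)\ge c/D$, so

$$F(c,\lambda_+)=\lambda_+(D\lambda_+-c)>0>F(c,\lambda^*).$$

A zero of $F(c,\cdot)$ in $(\lambda^*,\lambda_+)$ gives an exact solution.

Conversely, let (7) be a supersolution and put $p=p(c,\lambda)$. Applying (3) with $a=r$ gives $\phi\ge\int_0^Te^{-ps}m_s\,ds$ for every $T$. Hence

$$Q(p)\le\int\nu\phi\le\bar\mu+c\lambda-D\lambda^2.$$

Thus $F(c,\lambda)\le0$, and $c\ge c^*$. ∎

Proposition 1.2 of [9] says "solution" for every $D$, but its proof for $D<2d$ produces supersolutions, as here. The distinction is needed when $D\le d$. In that case an exact solution would have $p\ge0$ and $\int\nu\phi\ge\bar\mu+p+r$, whereas integrating the equation for $\phi$ gives $\int\nu\phi\le\bar\mu$.

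### Hypothesis (H3) cannot be dropped from (d)

Strict concavity of $f$ is stated in Section 1.1 of [9] and used in its uniqueness proof, but it is not repeated in the list of assumptions in its Section 1.2. The following example shows that this list alone does not imply convergence to a single state. Parts (a)–(c) remain valid under that list.

Take $d=1$. Choose a smooth $f$ with $0<f(s)\le2s$ on $(0,1)$ and $f(s)=s(1-s)$ for $s\ge1$. Require $f(s)=2s$ on $[0,\frac12]$, except for a narrow dip with $f(\frac14)=\frac14$. Put

$$H(s)=\int_0^{s^+}(f(\tau)-\tau)\,d\tau.$$

Then $H\le\frac1{32}$ on $[0,\frac14]$, and $H(\frac12)>\frac1{16}$ if the dip is narrow enough.

Let $\psi$ minimise $\int\big(\frac12|\nabla\psi|^2-H(\psi)\big)$ in $H^1_0$ of the disc of radius $\rho$ centred at the origin. Then $0\le\psi\le1$ and $-\Delta\psi=f(\psi)-\psi$. A competitor equal to $\frac12$ on the disc of radius $\rho-1$ has energy at most $-\pi\rho^2/16+O(\rho)$. So $\max\psi>\frac14$ for large $\rho$. Fix such a $\rho$ and extend $\psi$ by zero.

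Choose a smooth $Z(y)\ge\frac14$ that equals $\frac14$ for $|y|\le\rho$ and equals $2$ for $|y|\ge\rho+1$. Put

$$\nu=\big((Z''+f(Z))/Z\big)^+.$$

This function is continuous, has compact support, and equals $1$ on $[-\rho,\rho]$. Choose a continuous $\mu\ge0$ with compact support in $\{|y|>\rho+1\}$, with $\bar\mu=1$ and $\|\mu\|_\infty\int\nu Z\le-f(2)$.

Then $(0,\psi)$ is a stationary subsolution of (1), and $(\int\nu Z,\,Z)$ is a stationary supersolution. The solution starting from $(0,\psi)$ satisfies $v\ge\psi$ for all time. The solution starting from $(0,\min(\psi,\frac14))$ satisfies $v\le\frac14$ on $|y|\le\rho$ for all time. Both initial data have compact support, and the two solutions cannot have the same limit.
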